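\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\maxload}{\mathrm{MaxLoad}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ind}{\mathbf{1}}
\def\P{{\mathbb P}}

\begin{document}
\title{Long-term thinning via quantile schedules: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Feldheim, Gurel-Gurevich and Li estimated the best maximum load that two-thinning can achieve in the balls-and-bins model at one prescribed time, at all times, and at most times. We give short, self-contained proofs of their three theorems.

All of our strategies have the same form: ball $k$ is rejected if it is offered one of the $\rho_kn$ most loaded bins, where the sequence $(\rho_k)$ is fixed in advance. One sequence, read off from the binary expansion of the time, replaces both their multi-stage and their multi-scale constructions.

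The argument also sharpens their bound of $(\log n)^{1/2+o(1)}$. When the number of balls is at least $n(\log n)^{\alpha}$ for a fixed $\alpha>1/2$, the optimal maximum load at a prescribed time is $\Theta(\sqrt{\log n}\,\log\log n)$.
\end{abstract}

\section{Introduction}

Suppose that $m$ balls arrive one at a time and must be stored in $n$ bins. In the \emph{two-thinning} model, each ball is offered a uniformly random bin, its \emph{primary allocation}. An overseer who knows the past accepts or rejects the offer. A rejected ball goes to a fresh uniformly random bin, its \emph{secondary allocation}, which the overseer does not see in advance. Feldheim, Gurel-Gurevich and Li \cite{FGL} described how evenly the bins can be filled in the long run. Our purpose is to give a much simpler proof of their results.

\subsection{Main results}

The \emph{load} of a bin is the number of balls in it minus the average over all bins. For a strategy $f$, let $\maxload^f(k)$ be the largest load after $k$ balls, and let $\maxload^f([m])=\max_{k\le m}\maxload^f(k)$. Let $\maxload^f_\varepsilon([m])$ be the largest $x$ such that $\maxload^f(k)\ge x$ for at least $\varepsilon m$ values of $k\le m$. These are the \emph{single-time}, \emph{all-time} and \emph{typical} maximum loads.

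We fix constants $c>0$ and $d\ge2$, on which implicit constants may depend, and take $n$ sufficiently large. \emph{With high probability} means with probability $1-O(1/n)$. As in \cite{FGL}, a strategy may depend on $m$ and $n$. Write $t=m/n$ and define $\ell=\ell(t)>0$ by
\begin{equation}\label{eq:ell}
\ell^2\log(1+\ell/t)=\log n .
\end{equation}
The function $\ell$ is increasing. Since $z=\ell/t$ solves $z^2\log(1+z)=t^{-2}\log n$, we have
\[
\ell(t)=
\begin{cases}
\Theta\Big(\sqrt{\frac{\log n}{\log\log n-2\log t}}\Big) & c\le t=o(\sqrt{\log n}),\\[3pt]
\Theta\big((t\log n)^{1/3}\big) & t=\Omega(\sqrt{\log n}).
\end{cases}
\]

\begin{thm}\label{thm:single}
For every $m\ge cn$ there is an explicit strategy $f$ such that, with high probability,
\[
\maxload^f(m)=
\begin{cases}
\Theta\Big(\sqrt{\frac{\log n}{\log\log n-2\log t}}\Big) & t=o(\sqrt{\log n}),\\[3pt]
\Theta(\sqrt{\log n}) & t=\Theta(\sqrt{\log n}),\\[3pt]
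O(\sqrt{\log n}\,\log\log n) & t=\omega(\sqrt{\log n}).
\end{cases}
\]
In the first two cases no strategy does better by more than a constant factor. In the third case every strategy has maximum load $\Omega(\sqrt{\log n})$ with high probability. This lower bound improves to $\Omega(\sqrt{\log n}\,\log\log n)$ if $t\ge(\log n)^\alpha$ for a fixed $\alpha>1/2$.
\end{thm}

\begin{thm}\label{thm:all}
For $cn\le m\le n^d$ there is an explicit strategy $f$ such that, with high probability,
\[
\maxload^f([m])=\Theta\Big(\min\Big\{\ell(t),\frac{\log n}{\log\log n}\Big\}\Big).
\]
No strategy does better by more than a constant factor.
\end{thm}

\begin{thm}\label{thm:typical}
There are $\varepsilon=O(1/\log\log n)$ and an explicit strategy $f$, not depending on $m$, such that for every $m$, with high probability,
\[
\maxload^f_\varepsilon([m])=O\big(\sqrt{\log n}\,(\log\log n)^2\big).
\]
For $m\le n^d$, with high probability the bound holds simultaneously on a deterministic set of at least $(1-\varepsilon)m$ times in $[m]$.
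\end{thm}

These statements contain Theorems 1--3 of \cite{FGL}, subject to one adjustment. In the arXiv statement of Theorem~2 there, the range of $(t\log n)^{1/3}$ extends to $t=o(\log^2n)$. By monotonicity in $m$, it must end at order $\log^2n/(\log\log n)^3$, which is also where the proofs in \cite{FGL} change regime.

\subsection{Discussion}

If the overseer sees both bins, the maximum load is $O(\log\log n)$ for every $m$ \cite{ABKU,BCSV}. Thinning was studied as a tool for reducing discrepancy in \cite{DFGR}. For $m=\Theta(n)$, Feldheim and Gurel-Gurevich \cite{FG} showed that its optimal maximum load is $\Theta(\sqrt{\log n/\log\log n})$. Los and Sauerwald \cite{LS22} proved a lower bound of $\Omega(\sqrt{\log n})$ at $t=\Theta(\sqrt{\log n})$, and an all-time lower bound of $\Omega(\log n/\log\log n)$.

The only proof of the long-term single-time and typical bounds that we know is that of \cite{FGL}. It combines several threshold rules with a drift strategy built from continuous-time point processes. It controls the number of rejections and the sizes of the sets of heavy bins by a joint induction, and it then nests the construction over many scales. We prescribe the rate of rejections instead. The secondary allocations then form an independent sequence with a known law, and what remains is one deterministic induction (Lemma~\ref{lem:cap}). Table~\ref{tab} compares the resulting bounds.

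\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|}
\hline
 & \cite{FGL} & This paper\\
\hline
Single-time, upper bound & $(\log n)^{1/2+o(1)}$ & $O(\sqrt{\log n}\,\log\log n)$\\
Single-time, lower bound & $\Omega(\sqrt{\log n})$ & $\Omega(\sqrt{\log n}\,\log\log n)$\\
Typical, upper bound & $(\log n)^{1/2+o(1)}$ & $O(\sqrt{\log n}\,(\log\log n)^2)$\\
Exceptional fraction $\varepsilon$ & $e^{-\frac12\sqrt{\log\log\log n}}$ & $O(1/\log\log n)$\\
\hline
\end{tabular}
\caption{Bounds for $t\ge(\log n)^\alpha$, where $\alpha>1/2$ is fixed.}\label{tab}
\end{table}

Several ingredients are borrowed, although we prove them in the form we need.
\begin{itemize}
\item From \cite{FGL} we take the overall plan: a stabilizing phase, then shrinking time scales before a deadline, repeated periodically for the typical load. The lower bounds use the dichotomy between too many and too few rejections, as in \cite{FG,LS22,FGL}.
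\item Quantile processes, including time-dependent ones, were defined in \cite{LS22}.
\item The hyperbolic cosine potential is due to Peres, Talwar and Wieder \cite{PTW}, and \cite{LS23} applies it to general quantiles. Using a second parameter to prove its concentration is an idea of Los, Sauerwald and Sylvester; see \cite{LSS}.
\item To our recollection, Los's thesis \cite{Los} already obtains the bound $O(\log n/\log\log n)$ from a fixed small quantile. We claim no novelty for Proposition~\ref{prop:long}.
\item The recursion that erases the lowest binary digit of the time is familiar from Fenwick trees \cite{Fen}.
\end{itemize}
The schedule of Section~\ref{sec:ruler}, its analysis, and the sharp order in Theorem~\ref{thm:single} appear to be new.

\subsection{Ideas behind the upper and lower bounds}

Call $n$ consecutive balls a \emph{round}, and call a bin \emph{blocked} if an offer of it would be rejected.

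\textbf{Single-time load.} If a fraction $e^{-\lambda}$ of the bins is blocked, where $\lambda$ is large, then no bin receives more than about $\lambda^{-1}\log n$ secondary allocations. Apart from these, a blocked bin loses one unit of load per round. So $s$ rounds before the deadline we can afford $\lambda\approx s^{-1}\log n$. During $s$ rounds, only a fraction $e^{-\lambda}$ of the bins gets an excess of more than about $\sqrt{\lambda s}\approx\sqrt{\log n}$ offers. Hence the level at which blocking starts rises by $O(\sqrt{\log n})$ each time $s$ is halved, and there are $O(\log\log n)$ halvings. The lower bound shows that each of these rises is unavoidable.

\textbf{All-time load.} Here a constant blocked fraction suffices.

\textbf{Typical load.} We let $\lambda$ be roughly inversely proportional to the largest power of two dividing the time. Most times then look like deadlines, so the same proposition applies to them.

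\subsection{Outline}

Section~\ref{sec:strat} defines the strategies and Section~\ref{sec:prelim} collects the estimates. Theorem~\ref{thm:single} is proved in Sections~\ref{sec:su} and~\ref{sec:sl}, Theorem~\ref{thm:all} in Sections~\ref{sec:au} and~\ref{sec:al}, and Theorem~\ref{thm:typical} in Section~\ref{sec:typ}. Beyond elementary estimates we use only the inequalities of Doob, McDiarmid and Burkholder.

\section{Strategies for controlling the load}\label{sec:strat}

\subsection{The model}

From now on
\[
N=\log n,\qquad p=3d+6 .
\]
Let $(Z^1_k)$ and $(Z^2_k)$ be independent sequences of independent uniform elements of $[n]$. Ball $k$ is offered bin $Z^1_k$, and each rejected ball uses the first unused entry of the \emph{pool} $(Z^2_k)$. A ball whose offer is not rejected is \emph{accepted by} that bin. Decisions may depend on the history, the current offer and external randomness. Let $\cF_k$ be the history after $k$ balls, $L_i(k)$ the load of bin $i$, and $M(k)=\max_iL_i(k)$. The loads always sum to zero.

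The \emph{length} of an interval of balls $(j,k]$ is $(k-j)/n$. Let $P_i(j,k]$ count the balls of the interval that are offered bin $i$, and let $S_i(j,k]$ count its rejected balls that land in bin $i$. Put
\[
W_i(j,k]=\max_{j\le a\le k}\Big(P_i(j,a]-\frac{a-j}{n}\Big).
\]
Under any strategy,
\begin{equation}\label{eq:crude}
L_i(a)\le L_i(j)+W_i(j,k]+S_i(j,k]\qquad\text{for }j\le a\le k.
\end{equation}
Given $k_0\le k$, let $j$ be the last ball of $(k_0,k]$ accepted by bin $i$, with $j=k_0$ if there is none. Then
\begin{equation}\label{eq:last}
L_i(k)=L_i(j)+S_i(j,k]-\frac{k-j}{n}.
\end{equation}

\subsection{Quantile schedules}

A \emph{schedule} is a deterministic sequence of numbers $\rho_k\in[n^{-1/4},1/2]$. Before ball $k$ we block the $\lfloor\rho_kn\rfloor$ most loaded bins, breaking ties by index. The ball is rejected exactly when it is offered a blocked bin. We use two properties of this rule.
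\begin{itemize}
\item[(Q1)] If at most $\rho_kn$ bins have load above $h$ at time $k-1$, then they are all blocked. So if ball $k$ is accepted, it leaves its bin with load at most $h+1$.
\item[(Q2)] Let $V_k$ be the secondary allocation of ball $k$, with $V_k=0$ if the ball is accepted. For $i\in[n]$ we have $\P(V_k=i\mid\cF_{k-1})=\lfloor\rho_kn\rfloor/n^2$, which is deterministic. So the $V_k$ are independent, and $S_i(j,k]$ is a sum of independent indicators with mean at most $\frac1n\sum_{j<a\le k}\rho_a$.
\end{itemize}

\subsection{The ruler schedule}\label{sec:ruler}

Apart from constant schedules we need just one more. Let $T\in[N,N^{3/2}]$ be a power of two, and let $\tau$ be the least power of two with $\tau\ge3\sqrt T\log T$. The \emph{ruler schedule} lasts $T-\tau$ rounds. For $r=\tau,2\tau,\dots,T-\tau$, \emph{block $r$} is the interval $((r-\tau)n,rn]$. Its \emph{scale} $u(r)$ is the largest power of two dividing $r$. Throughout block $r$ we use the value
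\begin{equation}\label{eq:ruler}
\rho(r)=\frac1T\,e^{-T/u(r)} .
\end{equation}
The scales run $\tau,2\tau,\tau,4\tau,\tau,2\tau,\tau,\dots$, like the marks on a ruler. Note that
\begin{equation}\label{eq:rhomin}
\rho(r)\ge\rho(\tau)\ge T^{-1}e^{-\sqrt T/(3\log T)}=n^{-o(1)} .
\end{equation}

\section{Preliminaries}\label{sec:prelim}

\subsection{Tail estimates}

Let $S$ be a sum of independent indicators with mean at most $\mu$, and let $y>0$. A union bound gives $\P(S\ge y)\le\mu^{\lceil y\rceil}/\lceil y\rceil!$. Hence
\begin{equation}\label{eq:bin}
\P(S\ge y)\le\mu^y\quad\text{if }\mu\le1,\qquad\qquad \P(S\ge y)\le(e\mu/y)^y\quad\text{if }e\mu\le y .
\end{equation}

\begin{lem}\label{lem:tail}
If $(j,k]$ has length at most $u$ and $x>0$, then
\[
\P(W_i(j,k]\ge x)\le(1+x/u)^{-x/2}.
\]
If it has length exactly $u\in[c,N^2]$ and $1\le x\le N$, then
\[
\P(P_i(j,k]\ge u+x)\ge N^{-2}(1+x/u)^{-4x}.
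\]
\end{lem}

\begin{proof}
Let $\lambda=\log(1+x/u)$. Doob's maximal inequality, applied to the submartingale $\exp\big(\lambda(P_i(j,a]-(a-j)/n)\big)$, bounds the first probability by
\[
\exp\big(u(e^\lambda-1-\lambda)-\lambda x\big)=\exp\big(x-(u+x)\lambda\big).
\]
This is at most $e^{-\lambda x/2}$, because $\lambda\ge2x/(2u+x)$.

For the second bound let $y=\lceil u+x\rceil$ and $z=y-u\le2x$. Using $y!\le e\sqrt y\,(y/e)^y$ and $(1+z/u)^u\le e^z$, we get
\[
\P(P_i(j,k]=y)=(1+o(1))\frac{e^{-u}u^y}{y!}\ge\frac{e^z(1+z/u)^{-y}}{3\sqrt y}\ge\frac{(1+z/u)^{-z}}{3\sqrt y}\ge N^{-2}(1+x/u)^{-4x}.\qedhere
\]
\end{proof}

\emph{With overwhelming probability} means with probability $1-n^{-\omega(1)}$.

\begin{lem}\label{lem:count}
Let $X_1,\dots,X_\nu$ be independent, with $\nu\le nN^2$. For each $i\in[n]$ let $E_i$ be an event determined by the set $\{a:X_a=i\}$. With overwhelming probability, the number of events $E_i$ that occur is within $n^{2/3}$ of its mean.
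\end{lem}

\begin{proof}
McDiarmid's inequality \cite{McD} states that if $F$ is a function of $\nu$ independent variables, each of which can change it by at most $b$, then $\P(|F-\E F|\ge x)\le2e^{-2x^2/(\nu b^2)}$. Here $b=2$, so the probability of failure is at most $2\exp(-n^{1/3}/(2N^2))$.
\end{proof}

\subsection{Concentration for constant schedules}

Define
\[
\Gamma_k(\theta)=\frac1n\sum_i\cosh(\theta L_i(k)),
\]
and call the loads \emph{$\theta$-balanced} at time $k$ if $\Gamma_k(\theta)\le4$. In that case
\begin{equation}\label{eq:bal}
\big|\{i:L_i(k)\ge x\}\big|\le8ne^{-\theta x}\ \text{ for all }x,\qquad\text{and so}\qquad M(k)\le2N/\theta .
\end{equation}

\begin{lem}\label{lem:drift}
For any schedule and any $0<\theta\le1$, writing $\Gamma_k=\Gamma_k(\theta)$,
\[
\E[\Gamma_k\mid\cF_{k-1}]\le\Big(1+\frac{2\theta^2}{n}\Big)\Gamma_{k-1}-\frac{\theta\rho_k}{4n}\,(\Gamma_{k-1}-1).
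\]
\end{lem}

\begin{proof}
Condition on $\cF_{k-1}$. Let $\cB$ be the blocked set and let $q=|\cB|/n\in[\frac34\rho_k,\frac12]$. Put $y_i=\theta L_i(k-1)$ and $z_i=L_i(k)-L_i(k-1)$. Bin $i$ receives the ball with probability $(1+q-\ind_{i\in\cB})/n$, so $\E z_i=(q-\ind_{i\in\cB})/n$ and $\E z_i^2\le2/n$. Since $\cosh(y+z)\le(1+z^2)\cosh y+z\sinh y$ for $|z|\le1$,
\[
\E\Gamma_k\le\Big(1+\frac{2\theta^2}n\Big)\Gamma_{k-1}-\frac{\theta}{n^2}\sum_i(\ind_{i\in\cB}-q)\sinh y_i .
\]
Let $b=\min_{i\in\cB}y_i$ and $D=\sum_i|\sinh y_i-\sinh b|$. The coefficients $\ind_{i\in\cB}-q$ sum to zero, so we may subtract $\sinh b$ from each $\sinh y_i$. All terms then become nonnegative, and their sum is at least $qD$. It remains to show that $D\ge n(\Gamma_{k-1}-1)/3$.

If $b\ne0$, then for every real $y$,
\[
|\sinh y-\sinh b|\ge\frac{\sinh b}{2b}\,|y-b| .
\]
To see this, take $b>0$ by symmetry. For $y\ge0$ and for $y\le-b$, convexity of $\sinh$ on $[0,\infty)$ gives the inequality even without the factor $2$. For $-b<y<0$, the left side exceeds $\sinh b$, while $|y-b|<2b$.

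Since $\sum_iy_i=0$, we have $\sum_i|y_i-b|\ge n|b|$. Thus $D\ge\frac n2|\sinh b|$, which is also true for $b=0$. Finally,
\[
n(\Gamma_{k-1}-1)\le\sum_i|\sinh y_i|\le D+n|\sinh b|\le3D.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:balance}
Suppose that a schedule equals $\rho$ on $(j,k]$, that $1/N\le\theta\le\rho/(16p)$, and that $\E\Gamma_j(p\theta)\le K$, where $K\ge2$. Put $\eta=\exp(-\theta\rho(k-j)/(8n))$. Then
\[
\E\Gamma_k(p\theta)\le2+K\eta\qquad\text{and}\qquad\P(\Gamma_k(\theta)>4)\le K(\eta+n^{-d-2}).
\]
If $j=0$ and the bins start empty, then $\P(\Gamma_k(\theta)>4)\le2n^{-d-2}$ for every $k$.
\end{lem}

\begin{proof}
Let $\gamma=\theta\rho/(8n)\ge1/(nN^2)$. For $j<a\le k$, Lemma~\ref{lem:drift} gives
\[
\E[\Gamma_a(\theta)-2\mid\cF_{a-1}]\le(1-\gamma)(\Gamma_{a-1}(\theta)-2),
\]
and the same holds with $p\theta$ and $p\gamma$ in place of $\theta$ and $\gamma$. This proves the first claim, and shows that $\E\Gamma_a(p\theta)\le K$ for $j\le a\le k$. Now write $\Gamma_a=\Gamma_a(\theta)$ and $\xi_a=\Gamma_a-\E[\Gamma_a\mid\cF_{a-1}]$. Iterating gives
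\begin{equation}\label{eq:unroll}
\Gamma_k\le2+(1-\gamma)^{k-j}(\Gamma_j-2)+\sum_{j<a\le k}(1-\gamma)^{k-a}\xi_a .
\end{equation}
By Markov's inequality, the middle term exceeds $1$ with probability at most $K\eta$. It is negative if $j=0$ and the bins start empty, and in that case we may take $K=2$.

If ball $a$ lands in bin $I$, then
\[
|\Gamma_a-\Gamma_{a-1}|\le\frac1n\big(\cosh(\theta L_I(a-1))+\Gamma_{a-1}\big).
\]
Each bin has conditional probability at most $2/n$ of being $I$, and $\cosh^py\le\cosh(py)$. So each of the two terms in the bracket has $p$-th moment at most $2K$, and $\|\xi_a\|_p\le6K^{1/p}/n$.

Burkholder's inequality \cite{Bur} states that martingale differences $\zeta_a$ satisfy $\|\sum\zeta_a\|_p\le C_p\|(\sum\zeta_a^2)^{1/2}\|_p$. By Minkowski's inequality this is at most $C_p(\sum\|\zeta_a\|_p^2)^{1/2}$. Hence the sum in \eqref{eq:unroll} has $L^p$ norm at most $6C_pK^{1/p}/(n\sqrt\gamma)\le K^{1/p}n^{-1/3}$. It therefore exceeds $1$ with probability at most $Kn^{-p/3}=Kn^{-d-2}$.
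\end{proof}

\section{Single-time load: upper bound}\label{sec:su}

\subsection{Few balls}

\begin{prop}\label{prop:short}
Suppose that $t\ge c$ and $\ell=\ell(t)\le N/\log N$. Under the constant schedule $\rho=n^{-3/\ell}$, with high probability $M(k)\le12\ell+1$ for all $k\le m$.
\end{prop}

\begin{proof}
We have $N\le n^{1/\ell}=n^{o(1)}$, and \eqref{eq:ell} gives $t\le\ell^3/N\le N^2$. By (Q2), $S_i(0,m]$ has mean at most $t\rho\le n^{-1/\ell}$. So by \eqref{eq:bin}, $S_i(0,m]\le2\ell$ for all $i$, except with probability $1/n$.

By Lemma~\ref{lem:tail} and \eqref{eq:ell}, $\P(W_i(0,m]\ge8\ell)\le n^{-4/\ell}\le\rho/N$. By Lemma~\ref{lem:count}, with overwhelming probability at most $\rho n$ bins have $W_i(0,m]\ge8\ell$. By \eqref{eq:crude}, no other bin ever has load above $10\ell$. By (Q1), every accepted ball leaves its bin with load at most $10\ell+1$. Now apply \eqref{eq:last}.
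\end{proof}

This gives the first two upper bounds of Theorem~\ref{thm:single}.

\subsection{Many balls}

Consider the ruler schedule, and let $u_a$ be the scale of the block containing ball $a$. Put $\delta=pN/T$. We call a ball $k$ of the schedule \emph{good} if
\begin{equation}\label{eq:good}
\delta u_a\le\tau+\frac{k-a}{n}\qquad\text{for all }1\le a\le k .
\end{equation}
The following proposition yields both the remaining upper bound of Theorem~\ref{thm:single} and Theorem~\ref{thm:typical}.

\begin{prop}\label{prop:ruler}
Enter the ruler schedule at a time $k_0\in[0,(T-\tau)n)$, with given loads that are $\theta$-balanced for some $\theta\ge1/\log N$. With probability $1-O(n^{-d})$, we have $M(k)\le2\tau$ for every good $k>k_0$ such that
\[
M(k_0)\le\tau\qquad\text{or}\qquad\frac{k-k_0}n\ge M(k_0)+pN .
\]
\end{prop}

We first deal with the accepted balls.

\begin{lem}\label{lem:cap}
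In the setting of Proposition~\ref{prop:ruler}, with overwhelming probability every accepted ball leaves its bin with load at most $\tau$.
\end{lem}

\begin{proof}
Only blocks $r$ with $rn>k_0$ are run. For such a block define
\[
r'=r-u(r),\qquad k_r=\max\{k_0,r'n\},\qquad\Delta(u)=2\sqrt{T+u\log(4T)} .
\]
Thus $r'$ is obtained from $r$ by erasing its lowest binary one.

\textbf{Exceptional bins.} Let
\begin{align*}
H_0&=\big\{i:L_i(k_0)>\sqrt T\ \text{ or }\ S_i(k_0,(T-\tau)n]>\sqrt T\big\},\\
H_r&=\big\{i:W_i(k_r,rn]>\Delta(u(r))\big\}.
\end{align*}
By (Q2) and \eqref{eq:ruler}, $S_i(k_0,(T-\tau)n]$ has mean at most $1/e$. By \eqref{eq:bal}, \eqref{eq:bin}, Lemma~\ref{lem:count} and \eqref{eq:rhomin}, with overwhelming probability
\[
|H_0|\le8ne^{-\sqrt T/\log T}+ne^{-\sqrt T}+n^{2/3}\le\rho(\tau)n/2 .
\]
For $u=u(r)\ge\tau$ we have $\Delta(u)\le u$. So Lemma~\ref{lem:tail} gives $\P(i\in H_r)\le e^{-\Delta(u)^2/(4u)}=\rho(r)/4$. By Lemma~\ref{lem:count}, with overwhelming probability
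\begin{equation}\label{eq:few}
|H_0\cup H_r|\le\rho(r)n\qquad\text{for every block $r$ that is run.}
\end{equation}
The rest of the proof is deterministic, given \eqref{eq:few}.

\textbf{Levels.} For $r=\tau,2\tau,\dots,T-\tau$ define
\[
h(0)=\sqrt T,\qquad h(r)=h(r')+\Delta(u(r))+\sqrt T+1 .
\]
Unwinding the recursion gives one increment for each binary one of $r$. These correspond to distinct powers of two $u\in[\tau,T)$, of which there are at most $\frac12\log_2T\le\frac34\log T$. Since $\Delta(u)\le2\sqrt T+2\sqrt{u\log(4T)}$,
\[
h(r)\le\tfrac94\sqrt T\log T+O\big(\sqrt{T\log T}\big)\le\tau .
\]

\textbf{Induction.} We show by induction on $r$ that every ball accepted in block $r$ leaves its bin with load at most $h(r)$. Fix $i\notin H_0\cup H_r$. Let $j$ be the last ball of $(k_0,k_r]$ accepted by $i$, with $j=k_0$ if there is none. There are three cases.
\begin{itemize}
\item If $j=k_0$, then $L_i(j)\le\sqrt T\le h(r')$.
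\item If $j>k_0$ lies in block $r'$, then $L_i(j)\le h(r')$ by induction.
\item If $j>k_0$ lies in an earlier block, then by induction $L_i(j)\le\tau\le(k_r-j)/n$.
\end{itemize}
In each case \eqref{eq:last} gives $L_i(k_r)\le h(r')+S_i(k_0,k_r]$. Hence, by \eqref{eq:crude},
\[
L_i(a)\le h(r')+S_i(k_0,rn]+W_i(k_r,rn]\le h(r)-1\qquad\text{for }k_r\le a\le rn .
\]
By \eqref{eq:few}, before each ball of block $r$ at most $\rho(r)n$ bins have load above $h(r)-1$. Property (Q1) completes the induction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ruler}]
Consider an interval $(j,k]$ of the run, and let $u$ be the largest scale that it meets. By (Q2) and \eqref{eq:ruler}, $S_i(j,k]$ has mean at most $e^{-T/u}$. By \eqref{eq:bin}, it exceeds $\delta u$ with probability at most $e^{-\delta T}=n^{-p}$. There are at most $n^4$ triples $(i,j,k)$. So with probability $1-O(n^{-d})$, the conclusion of Lemma~\ref{lem:cap} holds and
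\begin{equation}\label{eq:second}
S_i(j,k]\le\delta\max_{j<a\le k}u_a\qquad\text{for all $i$ and all }k_0\le j<k\le(T-\tau)n .
\end{equation}
Let $k$ be as in the proposition, fix a bin $i$, and take $j$ as in \eqref{eq:last}. By \eqref{eq:good} and \eqref{eq:second}, $S_i(j,k]\le\tau+(k-j)/n$. Therefore $L_i(k)\le L_i(j)+\tau$, and we are done if $L_i(j)\le\tau$.

Otherwise Lemma~\ref{lem:cap} forces $j=k_0$, so $M(k_0)>\tau$ and the second alternative holds. Then \eqref{eq:last} and \eqref{eq:second} give $L_i(k)\le M(k_0)+\delta T-(k-k_0)/n\le0$.
\end{proof}

\begin{proof}[Proof of the third upper bound in Theorem~\ref{thm:single}]
Let $T$ be the least power of two with $T\ge100pN$, so that $\delta\le1$ and $\tau=O(\sqrt N\log N)$. The last ball $k=(T-\tau)n$ of the ruler schedule is good. Indeed, if ball $a$ lies in block $r$, then $u(r)$ divides $T-r>0$, and so
\[
u_a\le T-r\le\tau+(k-a)/n .
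\]
If $m\le(T-\tau)n$, use the last $m$ terms of the ruler schedule. The initial loads are zero, so Proposition~\ref{prop:ruler} bounds the final maximum load by $2\tau$.

If $m>(T-\tau)n$, use $\rho=1/2$ until $T-\tau$ rounds remain, and then run the whole ruler schedule. By Lemma~\ref{lem:balance} with $\theta=1/(32p)$, with high probability the loads are $\theta$-balanced at the switch. By \eqref{eq:bal}, the maximum load is then at most $64pN\le T-\tau-pN$. Proposition~\ref{prop:ruler} again gives the bound $2\tau$.
\end{proof}

\section{Single-time load: lower bound}\label{sec:sl}

In this section the strategy is arbitrary. A load falls by at most one per round, so
\begin{equation}\label{eq:back}
M(j)\le M(k)+(k-j)/n\qquad\text{for }j\le k .
\end{equation}
If $n$ divides $j$, the loads at time $j$ are integers with sum zero. Therefore
\begin{equation}\label{eq:nonneg}
n\mid j\ \text{ and }\ M(j)\le N-1\quad\Longrightarrow\quad\big|\{i:L_i(j)\ge0\}\big|\ge n/N .
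\end{equation}
All our lower bounds follow from the next lemma.

\begin{lem}\label{lem:lower}
Let $(j,k]$ have length $u\in[c,N^2]$, where $n\mid j$, and let $A$ be a set of bins determined by $\cF_j$. Let $2\le x\le N/(20\log N)$ and $1\le\Delta\le N$. With overwhelming probability, either $M(a)>x$ for some $a\in[j,k]$, or at least
\begin{equation}\label{eq:survive}
N^{-2}(1+\Delta/u)^{-4\Delta}\,|A|-N^3\,n^{1-1/(20x)}
\end{equation}
bins $i\in A$ satisfy $L_i(k)\ge L_i(j)+\Delta$.
\end{lem}

\begin{proof}
Put $R=\lceil n^{1-1/(20x)}\rceil$ and $y=\lfloor x\rfloor+2\le2x$. Condition on the history at the start of one of the rounds making up $(j,k]$, the last of which may be incomplete. Suppose that the maximum load is then at most $x$. The next $R$ entries of the pool are independent and uniform. A given bin appears exactly $y$ times among them with probability at least
\[
\binom Ry n^{-y}\Big(1-\frac1n\Big)^{R}\ge\frac13\Big(\frac R{ny}\Big)^y\ge\frac13\,n^{-1/10}N^{-2x}\ge\frac13\,n^{-1/5}.
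\]
By \eqref{eq:nonneg} and Lemma~\ref{lem:count}, with overwhelming probability this happens for some bin of nonnegative load. If the round contains $R$ rejections, that bin reaches a load of at least $y-1>x$. So, outside the first alternative, $(j,k]$ contains at most $(N^2+1)(R-1)$ rejections.

By Lemmas~\ref{lem:tail} and~\ref{lem:count}, with overwhelming probability at least $N^{-2}(1+\Delta/u)^{-4\Delta}|A|-n^{2/3}$ bins of $A$ are offered at least $u+\Delta$ times. Each of them gains at least $\Delta$ in load unless one of its offers is rejected. Subtracting the number of rejections gives \eqref{eq:survive}.
\end{proof}

\begin{prop}\label{prop:lower1}
If $t\ge c$, then with overwhelming probability $M(m)=\Omega\big(\ell(\min\{t,\sqrt N\})\big)$.
\end{prop}

\begin{proof}
Let $j\ge0$ be the least multiple of $n$ for which $u=(m-j)/n\le\sqrt N$. Then $u=t$ or $u>\sqrt N-1$. Put $\ell=\ell(u)$. By \eqref{eq:ell}, $u\le\ell=O(\sqrt N)$.

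Apply Lemma~\ref{lem:lower} with $k=m$, $A=\{i:L_i(j)\ge0\}$, $x=2\ell$ and $\Delta=\ell/200$. If $M(m)\le\ell$, then \eqref{eq:back} excludes the first alternative, and \eqref{eq:nonneg} gives $|A|\ge n/N$. By \eqref{eq:ell}, the quantity \eqref{eq:survive} is at least
\[
N^{-3}n^{1-1/(50\ell)}-N^3n^{1-1/(40\ell)} .
\]
This is positive, since $n^{1/(200\ell)}=e^{\Omega(\sqrt N)}$. Hence $M(m)\ge\ell/200$.
\end{proof}

This gives all the single-time lower bounds of \cite{FGL}. The sharper bound, which is not used elsewhere, comes from applying the same lemma once on each dyadic scale.

\begin{prop}\label{prop:lower2}
Fix $\alpha\in(1/2,1)$. If $t\ge N^\alpha$, then with overwhelming probability $M(m)=\Omega(\sqrt N\log N)$.
\end{prop}

\begin{proof}
Let $s_0=\lceil\sqrt N\log N\rceil$ and $\Delta=\sqrt N/30$. Let $J$ be the largest integer with $2^Js_0\le N^\alpha$, so that $J=\Theta(\log N)$. By \eqref{eq:back}, we may round $t$ down to an integer. Divide the last $(2^J-1)s_0$ rounds into consecutive stages of lengths $s=2^{J-1}s_0,\dots,2s_0,s_0$.

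Start with the bins of nonnegative load at the beginning of the first stage. After each stage, keep only those whose load grew by at least $\Delta$ during it. Apply Lemma~\ref{lem:lower} to each stage, with $x=2s$. If $M(m)\le s_0$, then \eqref{eq:back} excludes the first alternative in every stage.

We claim that at least $ne^{-5\Delta^2/s}$ bins then enter the stage of length $s$. Note that $\Delta^2/s\ge N^{1-\alpha}/900$, which is much larger than $\log N$. So for the first stage the claim follows from \eqref{eq:nonneg}. If it holds for $s$, then by \eqref{eq:survive} the number of bins kept is at least
\[
n\big(N^{-2}e^{-9\Delta^2/s}-N^3e^{-22\Delta^2/s}\big)\ge ne^{-10\Delta^2/s},
\]
which is the claim for $s/2$. In particular some bin is kept after the last stage, and its load is at least $J\Delta$. Thus $M(m)\ge\min\{s_0,J\Delta\}$.
\end{proof}

This completes the proof of Theorem~\ref{thm:single}.

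\section{All-time load: upper bound}\label{sec:au}

If $\ell(t)\le N/\log N$, the upper bound in Theorem~\ref{thm:all} is Proposition~\ref{prop:short}. The other case is covered by the following statement.

\begin{prop}\label{prop:long}
Let $m\le n^d$. Under the constant schedule $\rho=N^{-1/2}$, with high probability $M(k)=O(N/\log N)$ for all $k\le m$.
\end{prop}

\begin{proof}
Let $\theta=\rho/(16p)$ and $h=\theta^{-1}\log(8/\rho)=O(\sqrt N\log N)$. By Lemma~\ref{lem:balance}, with high probability the loads are $\theta$-balanced at all times up to $m$. By \eqref{eq:bal} and (Q1), every accepted ball then leaves its bin with load at most $h+1$.

Let $x=(6d+6)N/\log N$. For an interval $(j,k]$ of length $s$, (Q2) and \eqref{eq:bin} give
\[
\P(S_i(j,k]\ge s+x)\le(e\rho)^x\le N^{-x/3}=n^{-2d-2}.
\]
There are at most $n^{2d+1}$ triples $(i,j,k)$, so with high probability none of these events occurs. Then \eqref{eq:last} gives $M(k)\le h+1+x$ for all $k\le m$.
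\end{proof}

\section{All-time load: lower bound}\label{sec:al}

\begin{prop}\label{prop:alllower}
Let $t\ge c$ and $x=\frac1{200}\min\{\ell(t),N/\log N\}$. Under any strategy, with overwhelming probability $M(k)\ge x$ for some $k\le m$.
\end{prop}

\begin{proof}
Since $\ell(t)\ge(tN)^{1/3}$, the value of $x$ is the same for all $t\ge\lfloor N^2\rfloor$. We may therefore assume that $t\le N^2$. Apply Lemma~\ref{lem:lower} to $(0,m]$ with $A=[n]$ and $\Delta=x$. By \eqref{eq:ell} and the choice of $x$,
\[
4x\log(1+x/t)+5\log N\le\frac{N}{10^4x}+\frac{N}{40x}<\frac N{20x}.
\]
So \eqref{eq:survive} is positive, and either alternative produces a load of at least $x$.
\end{proof}

This completes the proof of Theorem~\ref{thm:all}.

\section{Typical load}\label{sec:typ}

Let $\theta=1/\log N$ and $B=\lceil16pN\log N\rceil$. Let $T$ be the largest power of two with $T\le N/(p\theta)^2$. Then
\[
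\tau=O(\sqrt N\log^2N),\qquad\delta=O(1/\log^2N),\qquad B/T=O(1/\log N).
\]
Our strategy repeats the following \emph{cycle} forever: run the ruler schedule, then use $\rho=1/2$ for $B$ rounds. Let $\cG$ be the set of balls that are good in their run of the ruler schedule, omitting the first $B$ rounds of every cycle except the first. This set is deterministic.

\begin{prop}\label{prop:typ}
For every $m$ we have $|[m]\setminus\cG|=O(m/\log N)$. For each cycle, with probability $1-O(n^{-d})$ we have $M(k)\le2\tau$ for all $k\in\cG$ in that cycle.
\end{prop}

\begin{proof}
We first count the balls that are not good among the first $k$ balls of a ruler schedule. Suppose that $k'\le k$ violates \eqref{eq:good} because of a ball $a$ in block $r$. Then $u(r)>\tau$, and
\[
(r-\tau)n<k'<(r-\tau+\delta u(r))n .
\]
In particular $r\ge2\tau$, so $r\le2(r-\tau)<2k/n$. For each scale $u$ there are at most $2k/(nu)$ such blocks, and each accounts for at most $\delta un$ balls. Summing over the scales gives at most $2\delta k\log_2T=O(k/\log N)$ balls.

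The other balls outside $\cG$ lie in the $2B$ rounds that follow a completed ruler schedule. At most $2Bm/(T-\tau)=O(m/\log N)$ of them lie in $[m]$. This proves the first claim.

Next we show by induction that $\E\Gamma(p\theta)\le3$ at the start of each cycle. This holds at time $0$. By Lemma~\ref{lem:drift}, the ruler schedule multiplies this expectation by at most $e^{2p^2\theta^2T}\le n^2$. So Lemma~\ref{lem:balance} applies to the following $B$ rounds, with $K=3n^2$ and $\eta\le n^{-p}$. It restores the bound $3$, and it shows that the next cycle starts from $\theta$-balanced loads with probability $1-O(n^{-d})$.

By \eqref{eq:bal}, such loads have maximum at most $2N\log N\le B-pN$. The first cycle starts from zero loads. In both cases Proposition~\ref{prop:ruler} gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
If $m\le n^d$, then $[m]$ meets at most $n^{d-1}$ cycles. By a union bound, with high probability $M(k)\le2\tau$ on all of $\cG\cap[m]$.

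For general $m$, the expected number of $k\in\cG\cap[m]$ with $M(k)>2\tau$ is $O(mn^{-d})$. Since $d\ge2$, Markov's inequality shows that with high probability there are fewer than $m/\log N$ of them. Adding the times outside $\cG$, we get $M(k)\le2\tau=O(\sqrt{\log n}\,(\log\log n)^2)$ for all but $O(m/\log\log n)$ values of $k\le m$.
\end{proof}

\end{document}
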